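# A short proof of the Shi–Zhao theorem on Weissman's obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Zhao proved that twisting a cover of a reductive group by an isocrystal shifts Weissman's obstruction by the Kottwitz invariant. We prove their theorem in full generality using ordinary cochains. One Gysin sequence for a rank two vector bundle replaces both their canonical quadratic structure and the classification of covers on which it rests. What remains is Kummer theory on a maximal torus.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with separable closure $\bar F$ and Galois group $\Gamma$. Let $A\subset\mathbf C^\times$ be a finite group whose order $N$ is invertible in $F$. Let $G$ be a connected reductive $F$-group with center $Z$, and let $\mu$ be an étale metaplectic cover of $G$, that is, a pointed map $BG\to B^4A(1)$.

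These data define a reductive group $G^\sharp$ whose center $Z^\sharp$ maps to $Z$, and a central extension $\widetilde Z^\sharp$ of $Z^\sharp(F)$ by $A$. For each $G$-isocrystal $\beta$ they define a central extension $\widetilde G_\beta$ of $G_\beta(F)$ and a homomorphism $j_\beta:\widetilde Z^\sharp\to\widetilde G_\beta$ with central image. The kernel of $j_\beta$ projects isomorphically onto
$$K=\ker\big(Z^\sharp(F)\to Z(F)\big).$$
Let $i_\beta:K\to\widetilde Z^\sharp$ be the inverse of this projection. We construct the extensions and these maps below.

A character of $\widetilde Z^\sharp$ is *genuine* if it restricts to the inclusion on $A$. An L-parameter $\sigma$ determines a genuine character $\chi_\sigma$ [SZ, §2.4]. Weissman's obstruction is by definition
$$\Omega_\beta(\sigma)=\chi_\sigma\circ i_\beta,\qquad \Omega(\sigma)=\Omega_1(\sigma).$$
If $\Omega_\beta(\sigma)\ne1$, then $\widetilde Z^\sharp$ cannot act by $\chi_\sigma$ on a nonzero representation of $\widetilde G_\beta$. Write $\kappa(\beta)\in(\pi_1G)_\Gamma$ for the Kottwitz invariant.

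**Theorem** (Shi–Zhao [SZ, Theorems B and 4.3.9]).

1. *There is a canonical exact sequence*
$$(\pi_1G^\sharp)_\Gamma\to(\pi_1G)_\Gamma\xrightarrow{\ \gamma\ }\operatorname{Hom}(K,\mathbf C^\times)\to1 .$$
2. *For every $G$-isocrystal $\beta$, basic or not, and every genuine character $\chi$ of $\widetilde Z^\sharp$,*
$$\chi\circ i_\beta=(\chi\circ i_1)\cdot\gamma(\kappa(\beta)).$$
*In particular, $\Omega_\beta(\sigma)=1$ if and only if $\gamma(\kappa(\beta))=\Omega(\sigma)^{-1}$.*

Since we treat every genuine character, we use no property of the map $\sigma\mapsto\chi_\sigma$.

**Previous work.** Weissman found the obstruction for tori and $\beta=1$ [W1, W2]. Étale metaplectic covers are due to Deligne [D1], Gaitsgory–Lysenko [GL] and Zhao [Z]. Zhao also constructed a $BZ^\sharp$-equivariance structure on $\mu$ [Z, Prop. 5.4.3].

The only proof of the theorem that I know is that of [SZ]. Its key step is the *canonical quadratic structure* [SZ, Prop. 3.1.3]. This identifies the cross term of $\mu$ on $BG\times BZ$ with a derived pairing between $Z$ and the stack $G/G_{\rm sc}$. It requires a coherence lemma, a descent argument, and three results of [Z]:

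- the fiber sequence classifying covers (Prop. 5.1.11);
- the quadratic structure for tori (Prop. 4.7.3);
- the computation of the adjoint equivariance of covers of $G_{\rm sc}$ (Prop. 5.5.4).

**What is new.** The proof below uses none of these, and no higher monoidal structures. To define $j_\beta$ one only needs a primitive of the cross term on $BG\times BZ^\sharp$. We show that there is a unique one compatible with a maximal torus (Proposition 3). Its existence follows from an identity for the second Chern class (Lemma 2). Its restriction to $K$ can then be computed on the torus, by an explicit formula (Lemma 4).

The use of the cross term, the duality argument for part (1), and the final reduction to $\mathbf G_m$ follow [SZ]; that reduction is Kottwitz's method [K1]. Describing covers by cocycles on a simplicial scheme goes back to [D1]. Studying $BG$ through the flag variety is standard; compare [BD, GL, Z].

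No result of [SZ] or [Z] is used in the proof. Section 7 checks that our objects are the ones defined in [SZ].

## 2. Cochains

For a simplicial $F$-scheme $Y$, let $C(Y)$ be the total complex of its étale Godement complexes, formed with points in a fixed large algebraically closed field. It computes étale cohomology, is strictly functorial in $Y$, is exact in the coefficients, and has cup products. Coefficients are $A(1)$, written additively, unless stated otherwise. The complex of a pair $(Y,Y')$ is $C^n(Y)\oplus C^{n-1}(Y')$, with $d(c,c')=(dc,\,c|_{Y'}-dc')$. A *primitive* of $c$ is a cochain with coboundary $c$.

For a group scheme $L$, let $BL$ be its nerve. A cochain on $BL$ is *reduced* if it vanishes on $B1$, and $\widetilde H^*(BL)$ is the cohomology of reduced cochains. Thus $\mu$ is a reduced $4$-cocycle on $BG$. A cochain on $BL\wedge BS$ means a cochain on $BL\times BS$ that vanishes on $BL\times B1$ and on $B1\times BS$.

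Suppose $L\to G$ and $S\to G$ are homomorphisms with commuting images. The *cross term* of a reduced cochain $\nu$ on $BG$ is
$$\nu_{L,S}=\mathrm{mult}^*\nu-\mathrm{pr}_L^*\nu-\mathrm{pr}_S^*\nu\ \in C(BL\wedge BS).$$
This operation is natural and commutes with $d$. It gives zero if either homomorphism is trivial.

A character $x$ of $L$ is a $1$-cocycle on $BL$ with coefficients in $\mathbf G_m$. Its Kummer boundary is $c_1(x)\in \widetilde H^2(BL,\mu_N)$. For a torus $T$ with cocharacter lattice $\Lambda$, the mod $N$ cohomology of $BT_{\bar F}$ is the polynomial ring on the classes $c_1$ of a basis of characters. Hence
$$H^2(BT_{\bar F})=\operatorname{Hom}(\Lambda,A),\qquad H^4(BT_{\bar F})=\{\text{quadratic forms }\Lambda\to A(-1)\}.$$
For two tori $S,S'$, the cohomology of $(BS\wedge BS')_{\bar F}$ begins in degree $4$. There it consists of the bilinear forms $X_*(S)\times X_*(S')\to A(-1)$. The cross term of a quadratic form is its polarization.

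Fix a maximal $F$-torus $T\subset G$, with cocharacter lattice $\Lambda$. For each root $\alpha$, choose a root homomorphism $\phi_\alpha:\mathrm{SL}_2\to G$ over $\bar F$. It restricts to the coroot $\alpha^\vee$ on the diagonal torus $D\cong\mathbf G_m$.

**Lemma 1.**

(a) *For tori $S,S'$ over $F$ or $\bar F$, a $4$-cocycle on $BS\wedge BS'$ whose bilinear form is zero has a primitive, unique up to coboundary.*

(b) *The restriction map $\widetilde H^2(BG)\to\operatorname{Hom}(\Lambda,A)$ is injective.*

(c) *For every affine $F$-group scheme $S$ of finite type, the following maps are injective:*
$$H^3(BG\wedge BS)\to H^3\big((BT\wedge BS)_{\bar F}\big),$$
$$H^4\big((BG,BT)\wedge BS\big)\to\prod_\alpha H^4\big(((B\mathrm{SL}_2,BD)\wedge BS)_{\bar F}\big).$$

*Proof.* Each assertion concerns the lowest degree in which cohomology can be nonzero. Let $Y$ be a pair or a smash product of nerves, with $H^i(Y_{\bar F})=0$ for $i<n$. Regard $M=H^n(Y_{\bar F})$ as an étale $F$-group. For $U$ of finite type over $F$, base change [D2, 1.9] and the Leray spectral sequence give
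$$H^i(Y\times U)=0\quad(i<n),\qquad H^n(Y\times U)=M(U).\tag{1}$$
Apply this to the terms $U=S^p$ of $BS$. The resulting spectral sequence for $Y\wedge BS$ has $E_1^{p,q}=0$ if $p=0$ or $q<n$, and $E_1^{p,n}$ is the group of pointed maps $S^p\to M$. So the cohomology of $Y\wedge BS$ begins with
$$H^{n+1}(Y\wedge BS)=\operatorname{Hom}(S,M).\tag{2}$$
Both formulas also hold over $\bar F$. Part (a) is (1) with $U$ a point and $n=4$.

Over $\bar F$, the variety $G/T$ is an affine space bundle over the flag variety. By the Bruhat decomposition, $H^1(G/T)=0$, and $H^2(G/T)$ is detected on the Schubert curves. Hence it is detected by the maps $\phi_\alpha:\mathrm{SL}_2/D\to G/T$. The Leray spectral sequence for the $G/T$-bundle of stacks $BT\to BG$ now gives, over $\bar F$,
$$H^i(BG,BT)=0\quad(i\le2),\qquad H^3(BG,BT)\hookrightarrow H^2(G/T).$$
Thus, over $\bar F$, the group $\widetilde H^i(BG)$ injects into $\widetilde H^i(BT)$ for $i\le2$, and $H^3(BG,BT)$ injects into $\prod_\alpha H^3(B\mathrm{SL}_2,BD)$. Parts (b) and (c) follow from (1) and (2), applied to $(BG,B1)$ with $n=2$ and to $(BG,BT)$ with $n=3$. ∎

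## 3. A Chern class identity, and part (1)

Let $Q:\Lambda\to A(-1)$ be the quadratic form of $\mu|_{BT}$, and put
$$b(\lambda,\lambda')=Q(\lambda+\lambda')-Q(\lambda)-Q(\lambda').$$
Both are $\Gamma$-equivariant.

Fix a root $\alpha$ and work over $\bar F$. Let $E=\mathrm{SL}_2\rtimes T$, where $t$ acts by conjugation by $\operatorname{diag}(\alpha(t),1)$. Define homomorphisms $m,p:E\to G$ and $\rho:E\to\mathrm{GL}_2$ by
$$m(g,t)=\phi_\alpha(g)\,t,\qquad p(g,t)=t,\qquad\rho(g,t)=g\operatorname{diag}(\alpha(t),1).$$

**Lemma 2.** *In $\widetilde H^4(BE)$ we have*
$$m^*\mu=p^*\mu-Q(\alpha^\vee)\,c_2(\rho).\tag{3}$$
*Moreover, for all $\lambda\in\Lambda$,*
$$b(\alpha^\vee,\lambda)=\langle\alpha,\lambda\rangle\,Q(\alpha^\vee).\tag{4}$$

*Proof.* Through $\rho$, the group $E$ acts transitively on $\mathbf A^2\smallsetminus0$. The stabilizer of the second basis vector is $\mathbf G_a\rtimes T$. So the complement of the zero section in the vector bundle $\rho$ on $BE$ is $B(\mathbf G_a\rtimes T)$, which has the cohomology of $BT$. The Gysin sequence reads
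$$A(-1)\xrightarrow{\ c_2(\rho)\ }H^4(BE)\to H^4(BT).$$
Since $m=p$ on $T$, we get $m^*\mu-p^*\mu=-q\,c_2(\rho)$ for some $q\in A(-1)$.

Restrict to the torus $D\times T$. On the cocharacter $(x,\lambda)\in\mathbf Z\oplus\Lambda$, the weights of $\rho$ are $x+\langle\alpha,\lambda\rangle$ and $-x$. Hence
$$Q(x\alpha^\vee+\lambda)-Q(\lambda)=q\,x\,(x+\langle\alpha,\lambda\rangle).$$
Taking $(x,\lambda)=(1,0)$ gives $q=Q(\alpha^\vee)$. Taking $x=1$ then gives (4). ∎

Let $\Lambda^\sharp\supset N\Lambda$ be the kernel of $b$. Let $T^\sharp\to T$, $t\mapsto\bar t$, be the corresponding isogeny, and let $n_\alpha$ be the order of $Q(\alpha^\vee)$. By (4), $n_\alpha\alpha^\vee$ lies in $\Lambda^\sharp$, and $\alpha^\sharp=\alpha/n_\alpha$ is a character of $T^\sharp$. By definition, these are the coroots and roots of $G^\sharp$. We need only
$$Z^\sharp=\bigcap_\alpha\ker\alpha^\sharp\subset T^\sharp,\qquad\pi_1G^\sharp=\Lambda^\sharp/\langle n_\alpha\alpha^\vee\rangle,\qquad\pi_1G=\Lambda/\langle\alpha^\vee\rangle .$$

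**Proof of part (1).** For $\lambda\in\Lambda$, regard $N\lambda$ as a cocharacter of $T^\sharp$. There are $\Gamma$-equivariant isomorphisms
$$\ker(T^\sharp\to T)(\bar F)\ \xleftarrow{\ \sim\ }\ (\Lambda/\Lambda^\sharp)\otimes\mu_N\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}(\Lambda/\Lambda^\sharp,A),$$
which send $\lambda\otimes\zeta$ to
$$k=(N\lambda)(\zeta)\qquad\text{and}\qquad f_k=b(-,\lambda)\otimes\zeta.\tag{5}$$
The first is bijective by the elementary divisor theorem. The second is bijective because $b$ is nondegenerate on the finite group $\Lambda/\Lambda^\sharp$.

We may take $\zeta$ primitive. Since $\alpha^\sharp(k)=\zeta^{N\langle\alpha,\lambda\rangle/n_\alpha}$, equation (4) gives
$$\alpha^\sharp(k)=1\iff n_\alpha\mid\langle\alpha,\lambda\rangle\iff f_k(\alpha^\vee)=0.$$
So $k$ lies in $Z^\sharp$ exactly when $f_k$ factors through $\Pi=\operatorname{coker}(\pi_1G^\sharp\to\pi_1G)$. Taking invariants gives $K=\operatorname{Hom}(\Pi_\Gamma,A)$.

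The group $\Pi_\Gamma$ is finite and killed by $N$, so duality gives $\Pi_\Gamma=\operatorname{Hom}(K,\mathbf C^\times)$. Right exactness of coinvariants yields the required sequence, with
$$\gamma(x)(k)=f_k(x).\qquad∎$$

## 4. The primitive

The bilinear form of $\mu_{T,T^\sharp}$ is $b|_{\Lambda\times\Lambda^\sharp}=0$. By Lemma 1(a), this cocycle has a primitive $\tau_T$ on $BT\wedge BT^\sharp$, unique up to coboundary.

**Proposition 3.** *The cocycle $\mu_{G,Z^\sharp}$ has a primitive $\tau$ on $BG\wedge BZ^\sharp$ that agrees with $\tau_T$ on $BT\wedge BZ^\sharp$ up to a coboundary. It is unique up to coboundary, even if the agreement is required only over $\bar F$.*

*Proof.* Uniqueness is the first injection in Lemma 1(c). Existence says exactly that the relative cocycle $(\mu_{G,Z^\sharp},\tau_T)$ on $(BG,BT)\wedge BZ^\sharp$ is a coboundary. By the second injection, we may check this over $\bar F$, after pulling back along each $\phi_\alpha$.

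Choose a reduced cocycle $\nu$ on $B\mathrm{GL}_2$ representing $-Q(\alpha^\vee)c_2$. By (3), there is a reduced cochain $\epsilon$ on $BE$ with
$$m^*\mu=p^*\mu+\rho^*\nu+d\epsilon .$$
Map $T^\sharp$ to $E$ by $t\mapsto(1,\bar t)$ and take cross terms. Since $p$ kills $\mathrm{SL}_2$ and $\rho$ kills $Z^\sharp$, we obtain
$$\mu_{\mathrm{SL}_2,Z^\sharp}=d\epsilon_{\mathrm{SL}_2,Z^\sharp},\qquad\mu_{D,T^\sharp}=d\epsilon_{D,T^\sharp}+(\rho^*\nu)_{D,T^\sharp}.$$

On $T^\sharp$, the map $\rho$ is $\alpha^\sharp$ followed by $\mathbf G_m\to\mathrm{GL}_2$, $y\mapsto\operatorname{diag}(y^{n_\alpha},1)$. For this copy of $\mathbf G_m$, the bilinear form of $\nu_{D,\mathbf G_m}$ is $n_\alpha Q(\alpha^\vee)=0$. So $\nu_{D,\mathbf G_m}=d\theta$ for a cochain $\theta$ on $BD\wedge B\mathbf G_m$. Then
$$\epsilon_{D,T^\sharp}+(1\times\alpha^\sharp)^*\theta$$
is a primitive of $\mu_{D,T^\sharp}$. By Lemma 1(a), it equals the pullback of $\tau_T$ up to a coboundary.

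Its second summand vanishes on $BD\wedge BZ^\sharp$, because $\alpha^\sharp$ kills $Z^\sharp$. Thus $\epsilon_{\mathrm{SL}_2,Z^\sharp}$ is a primitive of $\mu_{\mathrm{SL}_2,Z^\sharp}$ that agrees with $\tau_T$ on $BD\wedge BZ^\sharp$ up to a coboundary, as required. ∎

## 5. The covers and the maps $j_\beta$

Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\varphi$ and valuation $v$. Let $X$ be the nerve of the action groupoid of $\varphi^{\mathbf Z}$ on $\operatorname{Spec}\breve F$. We use three standard facts.

- Torsors under connected reductive groups over $\breve F$ are trivial [St, 1.9; BS, 8.6]. So an isocrystal is given by an element $\beta\in G(\breve F)$. The $1$-cocycle $\varphi\mapsto\beta$ defines a map $\beta:X\to BG$.
- The Kottwitz invariant is functorial in $G$, and equals $v$ for $\mathbf G_m$ [K1, K2].
- The groups $\mathbf Z$ and $\widehat{\mathbf Z}$ have the same cohomology on discrete torsion modules [Se, XIII §1]. So $X$ and $\operatorname{Spec}F$ have the same cohomology, and the local invariant gives $\operatorname{inv}:H^2(X)\xrightarrow{\sim}A$.

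For $x\in\breve F^\times$ and $a\in A$ we have
$$\operatorname{inv}(a\cdot x^*c_1)=-v(x)\,a.\tag{6}$$
Indeed, every unit has the form $\varphi(y)/y$, so we may assume $x\in F^\times$. Then $x^*c_1$ is the cup product of the Kummer class of $x$ with the unramified character $\varphi\mapsto1$, in that order. Its invariant is $-v(x)$ modulo $N$ [Se, XIV §§1–2].

For an abstract group $J$, the Eilenberg–Zilber map sends $C(Y\times BJ)$ naturally to the complex of group cochains of $J$ with values in $C(Y)$. For a cochain $c$ of degree $n+2$, write $c[g_1|\cdots|g_n]$ for the component with values in $C^2(Y)$. If $c$ is a $3$-cocycle, then $c[g]$ is a $2$-cocycle whose class depends only on the class of $c$. This is the usual slant product.

Since $A$ is an injective $\mathbf Z/N$-module, we can extend $\operatorname{inv}$ from $2$-cocycles to a homomorphism $\operatorname{tr}:C^2(X)\to A$. We get a chain map, natural in $J$:
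$$\textstyle\int:C^{n+2}(X\times BJ)\to C^n(J,A),\qquad(\int c)(g_1,\dots,g_n)=\operatorname{tr}c[g_1|\cdots|g_n].$$

Put $J_\beta=G_\beta(F)=\{g\in G(\breve F):g\beta=\beta\varphi(g)\}$. The $1$-cocycle of $\varphi^{\mathbf Z}\times J_\beta$ given by $\varphi\mapsto\beta$ and $g\mapsto g$ defines a map $r_\beta:X\times BJ_\beta\to BG$. The cover $\widetilde G_\beta$ is the set $A\times J_\beta$ with product
$$(a,g)(a',g')=(a+a'+\omega_\beta(g,g'),\,gg'),\qquad\omega_\beta=\textstyle\int(r_\beta^*\mu-\mathrm{pr}_X^*\beta^*\mu).$$
The $2$-cocycle $\omega_\beta$ is normalized, since $\omega_\beta(1,1)=0$. The group $\widetilde Z^\sharp$ is the pullback of $\widetilde G_1$ to $Z^\sharp(F)$.

Let $r:X\times B(J_\beta\times Z^\sharp(F))\to BG\times BZ^\sharp$ be the product of $r_\beta$ and the tautological map. Put $w=\int r^*\tau$. Applying $\int r^*$ to $\mu_{G,Z^\sharp}=d\tau$ gives
$$\omega_\beta(g\bar z,g'\bar z')-\omega_\beta(g,g')-\omega_1(\bar z,\bar z')=w(g,z)+w(g',z')-w(gg',zz').\tag{7}$$
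Set $u_\beta(z)=w(1,z)$, and define
$$j_\beta:\widetilde Z^\sharp\to\widetilde G_\beta,\qquad j_\beta(a,z)=(a-u_\beta(z),\,\bar z).$$

Equation (7) with $g=g'=1$ says that $j_\beta$ is a homomorphism. Applying (7) to $(g,1)$ and $(1,z)$, in both orders, gives $\omega_\beta(g,\bar z)=\omega_\beta(\bar z,g)$. So the image of $j_\beta$ is central. Changing $\tau$ by a coboundary does not change $w$, because the coboundary of a $0$-cochain with trivial action is zero.

We have $u_1=0$, since $\tau$ vanishes on $B1\times BZ^\sharp$. The kernel of $j_\beta$ is therefore described by
$$i_\beta(k)=(u_\beta(k),k),\qquad i_1(k)=(0,k)\qquad(k\in K).\tag{8}$$

## 6. Proof of part (2)

The homomorphism $K\to G$ is trivial, so $\mu_{G,K}=0$. Hence $\tau$ restricts to a *cocycle* on $BG\wedge BK$. For $k\in K$, let $e_k\in\widetilde H^2(BG)$ be the class of $\tau[k]$. By the definition of $u_\beta$,
$$u_\beta(k)=\operatorname{inv}(\beta^*e_k).\tag{9}$$

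**Lemma 4.** *The image of $e_k$ in $\operatorname{Hom}(\Lambda,A)$ is $-f_k$.*

*Proof.* Work over $\bar F$. Use a primitive $N$-th root of unity $\zeta$ and a generator of $A$ to identify $\mu_N$, $A$ and their twists with $\mathbf Z/N$. By Proposition 3 and Lemma 1(a), we may compute with any primitive of $\mu_{T,T^\sharp}$. We write one down.

Let $(x_i)$ be a basis of the characters of $T$. Choose characters $y_i$ with $b\equiv\sum x_i\otimes y_i \pmod N$. Each $y_i$ takes values divisible by $N$ on $\Lambda^\sharp$, so $\psi_i=y_i/N$ is a character of $T^\sharp$.

Write $\mathbf G_m$-valued cochains additively. By the Kummer sequence, we can choose reduced cochains $s_i\in C^1(BT,\mathbf G_m)$ with $Ns_i=y_i$. Then $ds_i$ represents $c_1(y_i)$. If $\xi_i$ is a reduced cocycle representing $c_1(x_i)$, we have
$$\mu_{T,T}=\sum_i\xi_i\times ds_i+d\eta$$
for some cochain $\eta$ on $BT\wedge BT$. On $BT^\sharp$, the cochain $s_i-\psi_i$ has coefficients in $\mu_N$ and coboundary $ds_i$. So
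$$\sum_i\xi_i\times(s_i-\psi_i)+\eta$$
is a primitive of $\mu_{T,T^\sharp}$.

Since $K\to T$ is trivial, $s_i$ vanishes on $BK$ and $\eta$ vanishes on $BT\wedge BK$. The primitive therefore restricts to $-\sum\xi_i\times\psi_i$. For $k=(N\lambda)(\zeta)$ we have $\psi_i(k)=\zeta^{\langle y_i,\lambda\rangle}$. So the image of $e_k$ is
$$-\sum_i\langle y_i,\lambda\rangle\,x_i=-b(-,\lambda),$$
which is $-f_k$ by (5). ∎

**Lemma 5.** *Let $e\in\widetilde H^2(BG)$, and suppose its image $f\in\operatorname{Hom}(\Lambda,A)$ factors through $(\pi_1G)_\Gamma$. Then $\operatorname{inv}(\beta^*e)=-f(\kappa(\beta))$ for all $\beta\in G(\breve F)$.*

*Proof.* Choose a map of $F$-tori $P\to T$ such that $X_*(P)\to\Lambda$ is surjective and $X_*(P)$ has a basis permuted by $\Gamma$. Let $G'=G_{\rm sc}\rtimes P$, where $P$ acts by conjugation through $T$. This is a reductive group with maximal torus $T'=T_{\rm sc}\times P$.

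The multiplication map $G'\to G$ is surjective. Its kernel is $\ker(T'\to T)$, which is a torus because $X_*(T')\to\Lambda$ is surjective. Torsors under this torus over $\breve F$ are trivial, so $\beta$ lifts to some $\beta'\in G'(\breve F)$.

Let $a$ generate $A$. The pullback of $f$ to $X_*(P)$ is constant on each orbit of basis vectors. It therefore equals $a\cdot x$ for some $F$-character $x$ of $P$. View $x$ as a character of $G'$. Since $f$ kills the coroots, $f=a\cdot x$ on all of $X_*(T')$. By Lemma 1(b) for $G'$, the pullback of $e$ to $BG'$ is $a\cdot c_1(x)$. Now (6) and the functoriality of $\kappa$ give
$$\operatorname{inv}(\beta^*e)=-v(x(\beta'))\,a=-\langle x,\kappa(\beta')\rangle\,a=-f(\kappa(\beta)).\qquad∎$$

By (9) and Lemmas 4 and 5,
$$u_\beta(k)=f_k(\kappa(\beta))=\gamma(\kappa(\beta))(k).$$
Applying a genuine character $\chi$ to (8) gives
$$\chi(i_\beta(k))=\chi(i_1(k))\cdot\gamma(\kappa(\beta))(k).$$
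This proves the theorem. ∎

## 7. Agreement with the definitions of Shi and Zhao

**The root data.** In [SZ], $\Lambda$ is the cocharacter lattice of the abstract Cartan. A Borel subgroup containing $T_{\bar F}$ identifies it with ours, compatibly with $Q$. The two Galois actions differ by Weyl group elements, which act trivially on $Z^\sharp$, $\pi_1G$ and $\pi_1G^\sharp$. So these objects and $K$ are the same in both papers. The map $\gamma$ of [SZ, §4.2] is also defined by the pairing (5). We have fixed explicit sign conventions. Reversing one of them replaces $\gamma$ by its inverse and leaves the theorem otherwise unchanged.

**The covers.** By descent along the nerve, pointed maps to $B^4A(1)$ are reduced $4$-cocycles, and their trivializations up to isomorphism are primitives up to coboundary. In [SZ, §1.2], $\widetilde G_\beta$ is obtained by pulling $\mu$ back to $X\times BG_\beta$, subtracting $\beta^*\mu$, and passing to $F$-points by means of
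$$R\Gamma(X,A(1))\cong R\Gamma(F,A(1))\to A[-2].$$
The map $\operatorname{tr}$ represents this morphism, so $\omega_\beta$ is a cocycle for their extension. The topology of the covers plays no part in the theorem.

**The map $j_\beta$.** In [SZ, §4.3], this map is obtained as in §5 from a trivialization of $\mu_{G,Z^\sharp}$. That trivialization is defined in [SZ, §§3.2–3.3] as a composite of two isomorphisms. Over $\bar F$, their restrictions to $BT\times BZ^\sharp$ come by construction from:

1. the isomorphism on $BT\times BT$ between $\mu_{T,T}$ and the cup product attached to $b$;
2. the trivialization of that cup product on $BT\times BT^\sharp$ given by $b|_{\Lambda\times\Lambda^\sharp}=0$.

So the restriction of their trivialization to $BT\wedge BZ^\sharp$ extends to $BT\wedge BT^\sharp$ over $\bar F$. By the uniqueness in Lemma 1(a) and Proposition 3, their trivialization is $\tau$. Hence $j_\beta$, $i_\beta$ and $\Omega_\beta$ are those of [SZ], whichever maximal torus we chose.
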